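# Kamp Theorem for Pomset Languages of Unbounded Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamp's theorem says that First Order (FO) logic and Linear Temporal Logic (LTL) are equally expressive on words. It was recently extended to the interval pomsets accepted by Higher Dimensional Automata, under a fixed bound $k$ on the number of concurrent events. We remove this bound for FO over the precedence order. On all finite interval pomsets, this logic is equivalent to a temporal logic whose quantifiers see only the running events. We then show that each of its sentences has, in dimension $k$, an equivalent pure future LTL formula with polynomially many subformulas in $k$. It can therefore be monitored with polynomial memory and model checked in polynomial space. Both translations become impossible if FO may use the event order: the dependence on $k$ is then a tower of exponentials of any prescribed height.

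## 1 Introduction

**Context.** The executions of a Higher Dimensional Automaton (HDA) are interval pomsets [7]. Each event occupies an interval of time, and $x<y$ means that $x$ ends before $y$ begins. This is also the order used to specify concurrent objects [11]. The *dimension* of a pomset is the largest number of events running together, so it plays the role of the number of processes. HDA pomsets also carry an *event order* $\dashrightarrow$, which ranks concurrent events.

Clement, Erlich and Ledent [5] proved a Kamp theorem for pomsets of fixed dimension. Erlich, Ledent and Ziemiański [6] characterised the same languages by aperiodic categories, again in fixed dimension. These works, like the Büchi theorem of [3], encode pomsets as words over an alphabet that depends on the dimension.

This leaves two questions. Is there a Kamp theorem that does not fix the number of processes? And what does a specification cost as that number grows? The second is part of the problem of efficient verification raised in [5]. The standard translation to automata pays one exponential in the dimension for each quantifier alternation.

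**Contributions: Kamp's theorem in all dimensions.** Write $\mathrm{FO}[<]$ for first order logic without the event order, and $\mathrm{FO}[<,\dashrightarrow]$ for the logic with it.

1. Over all finite interval pomsets, $\mathrm{FO}[<]$ is equivalent to a temporal logic RTL (Theorem 9). Its quantifiers range over running events, and a temporal search may depend only on events that run throughout the search. RTL has event variables, and no logic with finitely many first order modalities could replace it (Proposition 19).
2. In dimension $k$, a sentence $\varphi$ of $\mathrm{FO}[<]$ with $q$ quantifiers is equivalent to an LTL formula, and to a formula of the logic of [5], of size $C_\varphi k^{2^{O(q)}}$ (Theorem 14). For LTL the form of the exponent is optimal (Proposition 16). Model checking $\varphi$ is in PSPACE, even for succinct HDA whose dimension is part of the input (Corollary 15).
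3. For $\mathrm{FO}[<,\dashrightarrow]$, the required size can be a tower of exponentials in $k$ of any prescribed height (Theorem 17), and the analogue of the first result is false (Corollary 18).

The event order, which Zouari [21] proposes to discard on semantic grounds, is thus the cause of the non-elementary dependence on the dimension.

**Relationship with nested words and traces.** An interval pomset is essentially a word with an arbitrary matching between starts and terminations. Earlier results restrict the matching: there is a Kamp theorem for nested words [2], and three variables suffice for monotone matchings [9]. For Mazurkiewicz traces, Gastin and Kuske [10] obtain PSPACE bounds, uniform in the architecture, for the usual local temporal logics. Corollary 15 gives such a bound on interval pomsets for every fixed sentence of $\mathrm{FO}[<]$.

**Other related work.** RTL combines Kröger's "at next" operator [13], event variables as in [16], and a persistence condition as in [4]. Our locality lemma is a buffer-zone game in the style of Schwentick [20]. Section 5 uses the classical link between cascades and past LTL [14], the ordering of merging runs by age familiar from determinisation [19], and monotone coupling [17]. Theorem 17 adapts the nested-set arguments of [1, 15], the first of which shows that Kamp's theorem fails for temporal databases.

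**Plan of the paper.** Section 2 fixes notation and Section 3 proves locality. Section 4 treats unbounded dimension, Section 5 the polynomial translation, and Section 6 the lower bounds. The two longest proofs are given in full in Appendix B.

## 2 Preliminaries

### 2.1 Interval pomsets and their slices

A *pomset* $P$ over a finite alphabet $\Sigma$ is a finite nonempty set of $\Sigma$-labelled events, equipped with:

- an interval order $<$;
- an acyclic relation $\dashrightarrow$ that orients exactly the pairs of distinct $<$-incomparable events;
- a set $S$ of minimal events and a set $T$ of maximal events, called the interfaces.

The maximal antichains of $P$ are its *slices*. They can be numbered $1,\dots,n$ so that each event $x$ belongs to the slices of an interval $[x^-,x^+]$, and $x<y$ if and only if $x^++1\le y^-$ [8]. We say that $x$ *runs* in these slices, and call $x^-,x^+$ its *endpoints*. By maximality, every slice is the first slice of some event and the last slice of some event. These are the slices of [5].

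The *dimension* of $P$ is the largest size of a slice. The event order is linear on each slice, and the *index* of an event in a slice is its rank there.

In dimension at most $k$, the *slice word* $w(P)$ has one letter per slice. A letter is a valuation of propositions $a_j,\mathsf s_j,\mathsf t_j$, for $a\in\Sigma$ and $j\le k$. Let $x$ have index $j$ in slice $i$. Then $a_j$ holds at $i$ if $x$ has label $a$; $\mathsf s_j$ holds if $x^-=i$ and $x\notin S$; and $\mathsf t_j$ holds if $x^+=i$ and $x\notin T$. Propositions of unused indices are false.

### 2.2 First Order logic over pomsets

The atoms of $\mathrm{FO}[<]$ are $a(x)$, $S(x)$, $T(x)$, $x=y$ and $x<y$.

We also use a two-sorted structure $M(P)$, whose elements are the events and the slices. It has the order on slices, the maps $x\mapsto x^-$ and $x\mapsto x^+$, and the predicates $a,S,T$. For a slice $i$ we put $i^-=i^+=i$.

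First order sentences over $M(P)$ define the same languages as $\mathrm{FO}[<]$. Indeed, a slice can be represented by any event starting in it. We have $x^-<y^-$ exactly when some $z$ satisfies $z<y$ but not $z<x$, and $x^+$ is the largest $y^-$ with $x\not<y$.

The *birth order* $\sqsubset$ sorts events by first slice, and then by index in that slice. Smaller events are called *older*. We write $M_\sqsubset(P)$ for $M(P)$ expanded by this order. The *$q$-type* of a tuple over a set $B$ is the set of formulas of quantifier rank at most $q$, with parameters in $B$, that it satisfies.

### 2.3 Temporal logics in bounded dimension

LTL is interpreted on slice words. Pure future formulas use $\mathsf X,\mathsf U$ and are evaluated at the first position. Pure past formulas use $\mathsf Y,\mathsf S$ and are evaluated at the last one. The *size* of a formula is its number of distinct subformulas. We use two standard facts about LTL with both kinds of operators:

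- A formula of size $N$ has an equivalent nondeterministic automaton with $2^{O(N)}$ states.
- On words, every first order formula with one free variable has an LTL equivalent (Kamp's theorem [12]).

The *sub-event logic* of [5] is evaluated at pairs $(x,i)$, with $x$ running in $i$, starting from index 1 of slice 1. Its atoms $a,\mathsf s,\mathsf t$ have the meanings above. Two modalities move to the adjacent indices of the same slice. Put $(x,i)\prec(y,j)$ if $x<y$, or if $x=y$ and $i<j$. The modality $\mathsf{EX}$ moves to some $\prec$-larger pair in the next slice. Finally, $\varphi\,\mathsf U\,\psi$ holds at $p$ if $\psi$ holds at some $p'\succeq p$ and $\varphi$ holds at every $p''$ with $p\preceq p''\prec p'$.

## 3 Locality of First Order logic over pomsets

An element of $M(P)$ is *inside* an interval of slices if both its endpoints belong to that interval.

**Definition 1 (Funnel).** A *funnel* is a sequence of intervals $I_0\supseteq\dots\supseteq I_R$ such that every event with an endpoint in $I_{d+1}$ is inside $I_d$. The *funnel expansion* of a structure adds the predicates "inside $I_d$".

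**Lemma 2 (Locality).** *Work in $M(P)$ or in $M_\sqsubset(P)$, and take a funnel with $R=2^q$. Let $\bar y,\bar y'$ be tuples inside $I_R$ with the same $q$-type in the funnel expansion. Then, in the original structure, they have the same $q$-type over the set of elements that are not inside $I_0$.*

*Proof.* Let $\bar z$ list those elements. We play the $q$-round Ehrenfeucht–Fraïssé game from $(\bar y,\bar z)$ and $(\bar y',\bar z)$. With $r$ rounds left, Duplicator keeps indices $a<b$ with $b-a=2^r$, initially $0$ and $R$. Pebbled pairs are of two kinds. *Inner* pairs are inside $I_b$ and follow a winning strategy for $\bar y,\bar y'$ in the expansion. An *outer* pair consists of the same element twice, and this element is not inside $I_a$.

Let $c=(a+b)/2$. If Spoiler plays inside $I_c$, Duplicator follows the strategy, whose answer is also inside $I_c$, and sets $b:=c$. Otherwise she copies the move and sets $a:=c$.

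At the end $b=a+1$, so no outer element has an endpoint in $I_b$. Each outer endpoint therefore compares in the same way with all inner endpoints. Hence the pebbles preserve all atomic formulas, including those with $\sqsubset$. ∎

**Definition 3 (Net).** A *net* is a sequence of sets of slices $K_0\subseteq\dots\subseteq K_N$, with $1,n\in K_0$, such that $K_{d+1}$ contains the endpoints of every event running in a slice of $K_d$. Given a slice $c\notin K_N$, the *gap* $G_d=(u_d,v_d)$ is the open interval between the elements of $K_d$ nearest to $c$ on either side. An event *spans* $G_d$ if it runs in both $u_d$ and $v_d$.

**Lemma 4.** *An event running in a slice of $G_{d+1}$ is inside $G_d$ or spans $G_{d+1}$. In particular, the gaps form a funnel.*

*Proof.* If the event is not inside $G_d$, it runs in $u_d$ or $v_d$. Its endpoints then belong to $K_{d+1}$, so they avoid $G_{d+1}$. As it runs somewhere in $G_{d+1}$, it spans this gap. ∎

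**Proposition 5.** *If $P$ has dimension at most $k$, its events realise at most*
$$C\,(|B|+1)\,(2k+1)^{2^q+2}$$
*$q$-types over a set $B$ in $M_\sqsubset(P)$, where $C$ depends only on $q$ and $\Sigma$.*

*Proof.* Let $R=2^q$. Take the smallest net in which $K_0$ contains the endpoints of the elements of $B$. Then $|K_d|\le 2(|B|+1)(2k+1)^d$. At most $k|K_{R+1}|$ events start in $K_{R+1}$.

By Lemma 4, every other event is inside a gap $G_R$. There are fewer than $|K_R|$ such gaps, and each determines its funnel $G_0\supseteq\dots\supseteq G_R$. No element of $B$ is inside $G_0$. By Lemma 2, the type of the event over $B$ is determined by the gap and by its parameter-free $q$-type in the funnel expansion. The number of such types is bounded in terms of $q$ and $\Sigma$. ∎

## 4 A Temporal Logic for All Dimensions

### 4.1 Syntax and semantics

**Definition 6 (RTL).** *Running-event Temporal Logic* has the atoms of $\mathrm{FO}[<]$, an atom $\mathrm{new}(x)$, and the constructs
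$$\neg\varphi,\qquad \varphi\wedge\psi,\qquad \langle x\rangle\varphi,\qquad @_{x^-}\varphi,\qquad @_{x^+}\varphi,\qquad \mathsf X_\psi\varphi,\qquad \mathsf Y_\psi\varphi .$$
A formula is evaluated at a slice $i$, under an assignment of events to its free variables.

- $\mathrm{new}(x)$ holds if $x^-=i$.
- $\langle x\rangle\varphi$ holds if $\varphi$ holds for some $x$ running in $i$.
- $@_{x^-}\varphi$ and $@_{x^+}\varphi$ evaluate $\varphi$ at the indicated slice.
- $\mathsf X_\psi\varphi$ holds if $\varphi$ holds at the least $j>i$ such that $\psi$ holds at $j$ and *all free variables of $\psi$ run in both $i$ and $j$*. It is false if there is no such $j$.
- $\mathsf Y_\psi$ is the mirror image of $\mathsf X_\psi$.

We call $\psi$ a *guard*. Sentences are evaluated at slice 1.

For closed formulas, Until is derived as $\psi\vee(\varphi\wedge\mathsf X_{\psi\vee\neg\varphi}\psi)$, and this gives the operator $\mathsf G$. For example, mutual exclusion for any number of processes is
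$$\mathsf G\,\neg\langle x\rangle\langle y\rangle\,(x\ne y\wedge a(x)\wedge a(y)).$$

The condition on guards is what separates RTL syntactically from first order logic. A formula has no direct way to search for an event that stands in a given relation to one that has already ended.

### 4.2 Expressivity

We pass through a fragment of first order logic over $M(P)$. A *term* $\tau$ is a slice variable or an endpoint of an event variable. For a formula $\psi(j,\bar x)$, let $\mathrm{next}_\psi(i,\bar x)$ be the least $j>i$ such that $\psi(j,\bar x)$ holds and the events $\bar x$ run in both $i$ and $j$. Define $\mathrm{prev}_\psi$ symmetrically. Both functions are partial.

**Definition 7.** *Navigational formulas* are built from atomic formulas by Boolean connectives and the quantifiers

- (N1) $\exists x\,(x\text{ runs in }\tau\wedge\varphi)$;
- (N2) $\exists j\,(j=\mathrm{next}_\psi(\tau,\bar x)\wedge\varphi)$, and likewise with $\mathrm{prev}_\psi$.

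The term $\tau$ does not contain the quantified variable. The guard $\psi$ is navigational, and its free variables are among $j$ and the event variables $\bar x$, its *parameters*. The *depth* of a formula is the nesting depth of these quantifiers outside guards.

**Proposition 8.** *Every first order formula over $M(P)$, in a nonempty list of free variables, is equivalent over all pomsets to a navigational formula in those variables.*

*Proof (sketch).* To eliminate $\exists y$, consider the net of slices reachable from the other variables, and the gaps around a witness. If the set of spanning events changes many times, those events define a funnel, and Lemma 2 supplies a guard that recognises witnesses. Otherwise there is a long range of gaps in which every guard is either absent or frequent. A navigational type of the witness then serves as a guard. The full proof is in Appendix B.1. ∎

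**Theorem 9.** *Over all finite interval pomsets, $\mathrm{FO}[<]$ and RTL define the same languages.*

*Proof.* The semantics of RTL is first order over $M(P)$, which gives one direction.

Conversely, regard a sentence as a formula in one unused slice variable, and apply Proposition 8. Represent each slice variable $j$ by an event variable $m_j$ that starts in it. Write $@_j$ for $@_{m_j^-}$, and ${\downarrow}j.\theta$ for $\langle m_j\rangle(\mathrm{new}(m_j)\wedge\theta)$. Translate as follows, with hats denoting translated subformulas:

- $\tau<\tau'$ becomes $@_{\tau'}{\downarrow}j.\,@_\tau\langle z\rangle\,z<m_j$, with $j,z$ fresh. This is correct because some event ends in slice $\tau$. Equality of slices is expressed using $<$.
- (N1) becomes $@_\tau\langle x\rangle\hat\varphi$.
- (N2) becomes $@_\tau\mathsf X_{{\downarrow}j.\hat\psi}\,{\downarrow}j.\hat\varphi$, or its mirror image. We pad the guard with atoms $x=x$ so that all parameters occur in it.

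Finally, bind the remaining slice variable with ${\downarrow}$. ∎

## 5 A polynomial translation in bounded dimension

In this section, pomsets have dimension at most $k$, where $k\ge2$.

### 5.1 Cascades

**Definition 10 (Cascade).** A *cascade* is a sequence of Boolean signals $b_1,\dots,b_N$ with $b_i(0)=0$ and
$$b_i(t)=\alpha_i\vee(\beta_i\wedge b_i(t-1)).$$
The circuits $\alpha_i,\beta_i$ read the letter at time $t$, and the signals $b_1,\dots,b_{i-1}$ at times $t-1$ and $t$. The *state* is the vector of all signals. An output circuit reads the final state. The *size* is the total size of the circuits.

Any recurrence that reads these data and is monotone in $b_i(t-1)$ has this form: substitute $0$ and $1$ for $b_i(t-1)$ to obtain $\alpha_i$ and $\beta_i$. A cascade yields a pure past formula of linear size, because $b_i$ is $\beta_i\,\mathsf S\,\alpha_i$ and previous values are read with $\mathsf Y$.

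Let $\nu$ be a partial assignment of events to a set $V$ of variables. A cascade *over $V$* reads $w(P)$ with extra propositions $x_j$, for $x\in V$ and $j\le k$. The mark $x_j$ holds only in the first slice of $\nu(x)$, and only if $\nu(x)$ has index $j$ there. The cascade *decides* a formula if its output is correct for all total assignments.

Let $B_t$ consist of the slice $t$ and the events running in it. A cascade is *$\rho$-tame* if, for each $P$ and $t$, its state at time $t$ depends only on the domain of $\nu$ and the $\rho$-type of $\nu$ over $B_t$ in $M_\sqsubset(P)$.

### 5.2 Following an event

The index of an event may rise and fall, so its obvious update rule is not a cascade. We record instead the range of indices it has visited.

**Lemma 11.** *Every quantifier-free formula $\chi$ of $\mathrm{FO}[<]$ is decided by a $0$-tame cascade of size $C_\chi k^{O(1)}$.*

*Proof.* First copy the unmarked letter into signals, so that the previous letter is available. The events common to slices $t-1$ and $t$ define an increasing partial map on indices, computable from the two letters. Extend it to a nondecreasing map $f_t$ on $[1,k]$: send $p$ to the image of the largest surviving index $\le p$, or to $1$ if there is none.

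For $i\le j$, let $c_{ij}(0)=i$, and let $c_{ij}(t)$ be the point of $[i,j]$ nearest to $f_t(c_{ij}(t-1))$. Thus $c_{ii}=i$. For $i<j$, monotonicity gives
$$c_{i,j-1}(t)\le c_{ij}(t)\le c_{i+1,j}(t).$$
One of the two inequalities is always an equality. The left one is at time $0$. If it is at time $t-1$, it remains so unless $c_{ij}(t)=j$, in which case the right one is. The other case is symmetric.

Hence the bits $h_{ij}(t)=[c_{ij}(t)\ge c_{i+1,j}(t)]$ determine all the values $c_{ij}(t)$. Moreover, $h_{ij}(t)$ is computed from $f_t$, the bits of shorter intervals, and $h_{ij}(t-1)$, monotonically in the last. These bits therefore form a cascade, which does not depend on $\nu$.

The *range* of an event running in $t$ is the smallest interval containing its indices up to time $t$. **An event of range $[i,j]$ has index $c_{ij}(t)$.** Indeed, since its birth its index has obeyed the same monotone recurrence as $c_{ij}$. At some time the index was $i$, hence at most $c_{ij}$. At some time it was $j$, hence at least $c_{ij}$. Both inequalities persist.

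For each variable $x$, add signals $r^x_{ij}$ meaning "$x$ is running and has range $[i,j]$". The mark $x_i$ sets $r^x_{ii}$. Afterwards, the previous range gives the previous index, and hence tells whether $x$ survives and what its new range is. Ranges only grow, so $r^x_{ij}(t)$ depends only on the $r^x_{i'j'}(t-1)$ with $[i',j']\subseteq[i,j]$, and does so positively. We add these signals by increasing length of the interval.

The index of each variable is now available. Add signals, each of which stays true once set, for the conditions

- $x^-\le t$ and $a(x)$;
- $x\in S$;
- $x^+\le t$ and $x\notin T$;
- $x^-\le t$ and $x=y$;
- $y^-\le t$ and $x<y$.

The last is set when $y$ is marked after the termination signal of $x$ has been set. At time $n$ these signals determine all atoms. At time $t$ they, and the $r^x_{ij}$, are determined by the atomic type of $\nu$ over $B_t$, since that type identifies the running events. ∎

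### 5.3 Eliminating quantifiers

**Lemma 12.** *Let a $\rho$-tame cascade $A$ over $V\cup\{y\}$ decide $\varphi$. Let $m$ be the bound of Proposition 5 for rank $\rho$ and $|B|=k+1+|V|$. Then $\exists y.\varphi$ is decided by a $(\rho+2)$-tame cascade over $V$, of size $(|A|\,m\,k)^{O(1)}$ with an absolute exponent.*

*Proof (sketch).* Run $A$ for every choice of $y$. By tameness these runs occupy at most $m$ states at any time. We compute the list of these states one bit at a time, ordered by the oldest event giving each state. A run can only move towards the head of such a list, and this makes the recurrences triangular. The full proof is in Appendix B.2. ∎

The Until of the sub-event logic can skip slices, so it does not directly simulate the Until of LTL. The next lemma deals with this.

**Lemma 13.** *A pure future LTL formula of size $N$ has an equivalent of size $O(kN)$ in the sub-event logic.*

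*Proof.* We build formulas whose truth depends only on the slice. A proposition is tested by moving to index 1 and then to the required index. Every pair $(x,i)$ has a $\prec$-larger pair in each later slice: take $x$ if it still runs, and an event starting there otherwise. So $\mathsf X$ becomes $\mathsf{EX}$.

Let $(x,i)\prec(y,j)$. Call a slice $l$ with $i<l<j$ *skipped* if it has no pair between these two. Neither $x$ nor $y$ runs in a skipped slice. An event $z$ ending there precedes $y$, so $x\not<z$, and thus $z$ runs in $x^+$. Consequently fewer than $k$ slices are skipped.

Put $W_0=\psi\vee\varphi$ and $W_{d+1}=\psi\vee(\varphi\wedge\mathsf{EX}\,W_d)$. We translate $\varphi\,\mathsf U\,\psi$ as $W_k\,\mathsf U\,\psi$. If the former holds, then $W_k$ holds up to the first $\psi$-slice, so the latter holds. Conversely, suppose the latter holds at $(x,i)$. Every slice $l\ge i$ before the first $\psi$-slice is at most $k$ steps after a slice $l'\ge i$ satisfying $W_k$. Hence $l$ satisfies $\varphi$. ∎

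**Theorem 14.** *Let $\varphi$ be a sentence of $\mathrm{FO}[<]$ with $q$ quantifiers. For each $k\ge2$ one can construct, in time $C_\varphi k^{2^{O(q)}}$, each of the following, equivalent to $\varphi$ on pomsets of dimension at most $k$:*

1. *a cascade, and a pure past LTL formula;*
2. *a pure future LTL formula;*
3. *a formula of the sub-event logic.*

*Proof.* Put $\varphi$ in prenex form. Apply Lemma 11, and then Lemma 12 once per quantifier, negating the output circuit when needed. Throughout, $\rho\le2q$, so $m=O_\varphi(k^{4^q+3})$. Each of the $q$ steps is polynomial with an absolute exponent, which gives the bound in item 1.

Reversing $<$ and exchanging $S$ with $T$ reverses the slice word and exchanges $\mathsf s_j$ with $\mathsf t_j$. Item 1, applied to the reversed sentence, therefore gives item 2. Item 3 follows from Lemma 13. ∎

The constant $C_\varphi$ is non-elementary in $\varphi$, as it must be already for words. The cascade is a deterministic monitor. Its memory and its time per slice are polynomial in $k$ and independent of the length of the execution.

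**Corollary 15.** *Fix $\varphi\in\mathrm{FO}[<]$. The following problem is in PSPACE. Given $k$ in unary and an HDA of dimension at most $k$, decide whether all its nonempty accepted pomsets satisfy $\varphi$. The cells may be given as bit strings, with their labels, their faces, and the initial and accepting cells computed by circuits.*

*Proof.* By merging consecutive starting steps and consecutive terminating steps, an accepting path can be described by one cell per slice and the faces between them. Guess such a path while running the cascade for $\neg\varphi$. This needs nondeterministic polynomial space, and Savitch's theorem applies. ∎

Reachability in graphs described by circuits is already PSPACE-hard.

## 6 Lower bounds

An automaton *recognises $\varphi$ in dimension $k$* if it is correct on the slice words of pomsets of dimension at most $k$. We use the usual fooling argument: if $u_Av_B$ is accepted exactly when $A=B$, then a nondeterministic automaton needs a different state for each $A$.

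### 6.1 The exponent

**Proposition 16.** *For each power of two $r\ge2$, there is a sentence of $\mathrm{FO}[<]$ with $O(\log r)$ quantifiers whose recognition in dimension $k$ needs $2^{\Omega_r(k^{r/2})}$ states. Its LTL equivalents therefore have size $\Omega_r(k^{r/2})$.*

*Proof.* Let $m\ge2r$ and $D=2r$. List all $r$-element subsets of $[1,m]$ twice, writing each as a block of $r$ values. The sequence has at most $m^D$ positions. Make them the leaves of an ordered tree of degree at most $m$, all at depth $D$.

Create a *short* event $(v,d)$ for each inner node $v$ and each $d\le m$, and for each leaf $v$ with its own value $d$. Arrange these events in a chain following the preorder of the tree, one per slice. For each short event $(v,d)$ with $v$ not the root, add a *link* event running from the slice of $(\mathrm{parent}(v),d)$ to that of $(v,d)$. A link running in a slice of $v$ starts at $v$ or at an ancestor of $v$. So the dimension is at most $Dm^2+1$. Fix any event order.

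Labels distinguish links, inner nodes and leaves. They also mark the first leaf of each block and give it one bit.

The relation $L(x,y)$, "some link has first concurrent short event $x$ and last concurrent short event $y$", is definable. Its power $L^D$ needs only $O(\log D)$ quantifiers, by the identity
$$L^{2d}(x,y)\iff\exists z\forall x'\forall y'\,\big((x',y')\in\{(x,z),(z,y)\}\Rightarrow L^d(x',y')\big).$$
Two leaves $x,y$ have the same value exactly when $\exists z\,(L^D(z,x)\wedge L^D(z,y))$.

Our sentence says that blocks with the same set of values carry the same bit. It holds exactly when both halves carry the same sequence of bits. The fooling argument gives $2^{\binom mr}$ states, and we take $m=\lfloor\sqrt{(k-1)/D}\rfloor$. ∎

### 6.2 The event order

Let $\exp_0(k)=k$ and $\exp_{h+1}(k)=2^{\exp_h(k)}$.

**Theorem 17.** *For each $h\ge1$ there is a sentence of $\mathrm{FO}[<,\dashrightarrow]$ whose recognition in dimension $k$ needs $\exp_h(k)$ states. Its equivalents in the sub-event logic have size at least $\exp_{h-1}(k)/k$.*

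*Proof.* Consider pomsets with $k-1$ *long* events, which have a special label and run in all slices, and a chain of *short* events, one per slice. The *value* of a short event is its index. It can be chosen freely in $[1,k]$. Two short events $x,y$ have the same value exactly when $u\dashrightarrow x\Leftrightarrow u\dashrightarrow y$ for every long $u$.

An object of level $0$ is a value, and an object of level $l+1$ is a set of objects of level $l$. There are $\exp_l(k)$ objects of level $l$. Encode a value by a short event with that value and label $0$. Encode an object of level $l+1$ by a short event of value $1$ and label $l+1$, followed by the encodings of its members.

An event $y$ of label $l$ heads a member of the object headed by $x$, of label $l+1$, exactly when $x<y$ and no label above $l$ occurs between them. Equality of objects is then definable by induction on the level, independently of $k$. Let $P_{A,B}$ encode two objects $A,B$ of level $h$ in succession. Our sentence says that $A=B$, and the fooling argument gives the first claim.

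In $P_{A,B}$, the order $\prec$ is a disjoint union of $k$ chains, each meeting every slice once. Take a sub-event formula with $N$ subformulas. Their $kN$ truth values in a slice are determined by its letter, the value of the next short event, and the truth values in the next slice. So the truth values in the first slice of $B$ depend only on $B$, and together with $A$ they determine the answer. They must differ for different $B$, whence $2^{kN}\ge\exp_h(k)$. ∎

**Corollary 18.** *Over all pomsets, RTL extended by atoms $x\dashrightarrow y$ is strictly weaker than $\mathrm{FO}[<,\dashrightarrow]$.*

*Proof.* Work on the pomsets of the preceding proof. We claim that each formula, with its free variables instantiated by long events, has an equivalent of size $k^{O(1)}$ in LTL with past. This gives automata with $2^{k^{O(1)}}$ states, so the sentence for $h=2$ has no equivalent.

We use induction on the nesting of guards. Replace each $\langle x\rangle$ by a disjunction over the long events and the current short event. A modality whose guard has a short parameter is false, since that event runs in only one slice. The other guards are translated by induction.

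All remaining moves are deterministic. The formula is thus a Boolean combination, of size $k^{O(1)}$, of statements of two forms:

- a given sequence of moves is defined and ends in a slice with a given propositional property;
- two given sequences of moves end in slices in a given order.

The first form covers the event order between a short and a long event. Each statement is a first order formula on words, of size independent of $k$, whose unary predicates are guards and propositional properties. Kamp's theorem turns it into an LTL formula of bounded size in these predicates. ∎

## 7 Conclusion and future work

For first order properties of precedence, Kamp's theorem needs no bound on concurrency, and in dimension $k$ its cost is polynomial in $k$. Both facts rest on the locality of Lemma 2. The event order destroys this locality, because it lets a long event interact with each short event separately.

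We have treated finite pomsets and measured size by distinct subformulas. We do not know whether Theorem 14 extends to infinite executions, or whether it holds for the length of formulas written as trees.

## A Discussion: Why we need variables

**Proposition 19.** *No temporal logic over events or sub-events with finitely many first order definable modalities captures $\mathrm{FO}[<]$ on all pomsets.*

*Proof.* Such a logic translates into first order logic with a fixed number $v$ of variables. Encode a graph on $\{1<\dots<n\}$ by an event $[i,i]$ for each vertex and an event $[i,j]$ for each edge. Use two labels and the lexicographic event order. This pomset is definable without quantifiers on pairs of vertices, so a $v$-variable sentence about it becomes a $2v$-variable sentence about the ordered graph.

For each $c$, the existence of a $c$-clique is expressible in $\mathrm{FO}[<]$ on the pomset. But Rossman [18] proved that the number of variables needed to express it on finite ordered graphs tends to infinity with $c$. ∎

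## B Omitted proofs

### B.1 Proof of Proposition 8

We use induction on quantifier rank. Assume the result for rank at most $q$, with any number of free variables. Let $\varphi(\bar z,y)$ have rank at most $q$, with $\bar z$ nonempty and $y$ of either sort. We must express $\exists y.\varphi$.

Fix a navigational equivalent of $\varphi$, of depth $r$ and with finite set of guards $\Psi$. Let $\rho$ bound the quantifier ranks of these guards as first order formulas. In a fixed list of variables there are, up to equivalence, finitely many formulas of a given depth with guards in $\Psi$.

Given $P$ and $\bar z$, define a net as follows. The set $K_0$ consists of $1$, $n$ and the endpoints of $\bar z$. The set $K_{d+1}$ adds to $K_d$:

- the endpoints of all events running in a slice of $K_d$;
- all defined values $\mathrm{next}_\psi(i,\bar e)$ and $\mathrm{prev}_\psi(i,\bar e)$ with $i\in K_d$ and $\psi\in\Psi$.

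For fixed $d$, quantification over $K_d$ is navigational. The parameters $\bar e$ run in $i$, so (N1) can choose them. The slices $1$ and $n$ are reached from an endpoint of $\bar z$ with the guards "there is no previous slice" and "there is no next slice".

**Claim.** *There are an integer $N$ and a finite set $\Theta$ of navigational formulas, depending only on $\varphi$, with the following property. Suppose that $\varphi(\bar z,y_0)$ holds and $y_0^-\notin K_N$, and take the gaps around $y_0^-$. Then there are $\theta\in\Theta$ and events $\bar e$ spanning $G_N$ such that:*

- *$\theta(y_0,\bar e)$ holds;*
- *every $y_1$ with $y_1^-\in G_N$ and $\theta(y_1,\bar e)$ satisfies $\varphi(\bar z,y_1)$.*

The Claim suffices. The formula $\chi_\theta(j,\bar x)=\exists y\,(y^-=j\wedge\theta(y,\bar x))$ is navigational, by (N1) or by substitution according to the sort of $y$. In the situation of the Claim, $\mathrm{next}_{\chi_\theta}(u_N,\bar e)$ is defined and lies in $G_N$, so a witness starts there. Hence, if there is any witness, one starts in $K_N$ or one step from $K_N$ along some $\chi_\theta$. This expresses $\exists y.\varphi$ as a finite disjunction of navigational formulas.

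To prove the Claim, let $E_d$ be the set of events spanning $G_d$, so that $E_d\subseteq E_{d+1}$. Put $R=2^q$. By Lemma 4, every element starting in $G_N$ is inside $G_{N-1}$.

**Case 1: $E_d\neq E_{d+1}$ for at least $3(R+1)$ indices $d\in[1,N-2]$.**

Choose such indices $d_0<\dots<d_R$, at least $3$ apart, and events $e_l\in E_{d_l+1}\setminus E_{d_l}$. Let $I_l=[e_l^-,e_l^+]$. Lemma 4 gives
$$G_{d_l+1}\subseteq I_l\subseteq G_{d_l-1}.$$
An event with an endpoint in $I_{l+1}\subseteq G_{d_l+2}$ is inside $G_{d_l+1}\subseteq I_l$. So the $I_l$ form a funnel. No element of $\bar z$ is inside $I_0$, and $G_{N-1}\subseteq I_R$.

Let $\theta$ define the $q$-type of $(y_0,e_0,\dots,e_R)$. It belongs to a fixed finite set and is navigational by induction. The funnel predicates are definable from $\bar e$ without quantifiers. Lemma 2 therefore gives the Claim.

**Case 2: there are fewer such indices.**

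Taking $N$ large, we obtain an arbitrarily long interval $[a_0,b_0]\subseteq[1,N-1]$ on which $E_d$ has a constant value $E$. Put $a_1=a_0+2^\rho$.

*Choice of parameters.* Instantiate some parameters of a guard by events of $E$. Restrict the resulting relation, in the remaining variables, to elements inside $G_{a_1}$. Apply Lemma 2 to the funnel $G_{a_0}\supseteq\dots\supseteq G_{a_1}$. It shows that this relation is a union of $\rho$-types of the funnel expansion. The number of such relations is thus bounded in terms of $\varphi$.

For each guard, each set of instantiated places and each relation so obtained, choose one *representative* instantiation. Let $\bar e$ list the events used. If $E\ne\emptyset$, add to $\bar e$ an event $e_*\in E$ with the latest first slice. The length of $\bar e$ is bounded in terms of $\varphi$.

*Choice of scale.* Instantiating all parameters of a guard gives a set $Z\subseteq G_{a_1}$ of slices. This includes guards without parameters. There are boundedly many such sets, and each meets $G_d$ for an initial segment of the indices $d$. For $N$ large enough in terms of $\varphi$, we can therefore find $[a,b]\subseteq[a_1,b_0]$, with $b-a=2r$, such that
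$$\text{each }Z\text{ misses }G_a\text{ or meets }G_b.\tag{$*$}$$

Let $\theta$ be the conjunction of all formulas of depth at most $r$, with guards in $\Psi$, that hold of $(y_0,\bar e)$. It belongs to a fixed finite set.

*Similar assignments.* For $0\le h\le r$, call two assignments *$h$-similar* if their variables split into two groups as follows.

- An *outer* variable has the same value in both, with endpoints in $K_{a+h}$.
- An *inner* variable has both its values inside $G_{b-h}$. The two tuples of inner values, each extended by $\bar e$, satisfy the same formulas of depth at most $r-h$ with guards in $\Psi$.

For $y_1$ as in the Claim, the assignments $(\bar z,y_0)$ and $(\bar z,y_1)$ are $0$-similar. So it suffices to prove that $h$-similar assignments agree on all formulas of depth at most $r-h$ with guards in $\Psi$.

Since $a+h\le b-h$, outer endpoints avoid the interval $G_{b-h}$. Atomic formulas are therefore preserved. It remains to show, for $h<r$, that a quantifier move on either side can be matched on the other so as to give $(h+1)$-similar assignments. Put $d=b-h-1$.

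*Moves from an outer term.* An event chosen by (N1) has its endpoints in $K_{a+h+1}$, and we copy it. A move (N2) with an inner parameter is undefined on both sides, since that parameter does not run in the source slice. Any other move (N2) is the same on both sides, and its value, if defined, is in $K_{a+h+1}$.

*Moves from an inner term.* Let $p,p'\in G_{d+1}$ be the two values of the term.

Consider (N1). By Lemma 4, an event $x$ running in $p$ belongs to $E$ or is inside $G_d$. In the first case it also runs in $p'$ and has its endpoints in $K_{a+1}$, so we copy it as an outer value. In the second case, agreement at depth $r-h$ provides an event $x'$ running in $p'$ with agreement at depth $r-h-1$. If $E\neq\emptyset$, then $x^->e_*^-$, so $x'^->e_*^-$. In any case $x'\notin E$, so $x'$ is inside $G_d$ as well.

Consider (N2), say $\mathrm{next}_\psi$; the other direction is symmetric. An outer parameter that runs in $p$ or $p'$ spans $G_{d+1}$, and so belongs to $E$. We may thus assume that all outer parameters are in $E$, as otherwise the move is undefined on both sides. By $(*)$ there are three possibilities.

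1. *Some parameter is inner.* On both sides the search is confined to that event, hence to $G_{d+1}$.
2. *No parameter is inner, and the corresponding set $Z$ meets $G_b$.* The last element of $Z\cap G_d$ is a value of $\mathrm{prev}_\psi$ at $v_d$. It belongs to $K_{d+1}$, so it is outside $G_{d+1}$. Since $Z$ meets $G_{d+1}$, it lies to the right of that gap. Both searches therefore stop in $G_d$.
3. *No parameter is inner, and $Z$ misses $G_a$.* Both searches have the same result as the search from $u_a$. They are both undefined, or they give the same slice of $K_{a+1}$, which is an outer value.

In the first two possibilities, the searches take place within $G_d\subseteq G_{a_1}$, where all events of $E$ are running. Replacing the outer parameters by their representatives in $\bar e$ does not change the results. The move now involves only inner values and $\bar e$. By agreement at depth $r-h$, it is undefined on both sides or gives inner values that agree at depth $r-h-1$.

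This proves the Claim and the proposition. ∎

### B.2 Proof of Lemma 12

Let $b_1,\dots,b_N$ be the signals of $A$. Fix $P$ and a partial assignment $\nu$ on $V$, and write $b_l^e(t)$ for the value of $b_l$ under $\nu[y\mapsto e]$. At time $t$, an event $e$ is *born* if $e^-\le t$, and *newborn* if $e^-=t$.

The new cascade begins with a copy of $A$ in which $y$ is unassigned, and with a constantly true signal that lets circuits recognise time $1$. Before $e$ is born, its run agrees with this copy. A circuit can therefore compute the states of the at most $k$ newborn events. For any earlier event, the current letter carries no mark of $y$. So its first $l$ bits at time $t$ are determined by the letter and by its first $l$ bits at time $t-1$.

**Tables.** For $0\le l\le N$, partition the born events according to their first $l$ bits. By tameness and Proposition 5 there are at most $m$ classes. List them as $C_1(t),\dots,C_m(t)$, in the order of their oldest members, with empty classes last. The *table of level $l$* records which classes are nonempty, and their $l$-bit vectors. Level $0$ has a single class. Given signals for level $l$, we construct signals for level $l+1$.

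Each nonempty $C_j(t-1)$ is contained in a class $C_{f(j)}(t)$. A circuit computes $f$ from the two tables and the letter. We have
$$f(j)\le j.$$
Indeed, the oldest members of $C_1(t),\dots,C_{f(j)}(t)$ are at least as old as that of $C_j(t-1)$. They were thus born by time $t-1$, and lay in distinct classes numbered at most $j$.

Write $b=b_{l+1}$. For $e\in C_j(t-1)$ we have
$$b^e(t)=\alpha^j\vee(\beta^j\wedge b^e(t-1)),$$
where $\alpha^j,\beta^j$ are computed from the same data. We add three families of signals.

**The bit of the oldest member.** Let $p_j(t)$ be $b^e(t)$ for the oldest $e\in C_j(t)$, and $0$ if the class is empty. If $f^{-1}(j)$ is empty, the class contains only newborn events and $p_j(t)$ is computed directly. Otherwise let $i=\min f^{-1}(j)$, so that $i\ge j$. The oldest member of $C_j(t)$ is that of $C_i(t-1)$, and
$$p_j(t)=\alpha^i\vee(\beta^i\wedge p_i(t-1)).$$
We can thus add the signals in the order $p_m,\dots,p_1$.

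**The subclasses.** Split $C_j(t)$ into $D_{2j-1}(t)$, where $b^e(t)=p_j(t)$, and its complement $D_{2j}(t)$. The $(l+1)$-bit vector of each part is known, whether or not the part is empty. So a circuit computes a map $g$, defined on the parts of nonempty classes, with $D_u(t-1)\subseteq D_{g(u)}(t)$.

We have $g(u)\le u$. For $u\in\{2j-1,2j\}$ this is clear if $f(j)<j$. If $f(j)=j$, then $j=\min f^{-1}(j)$, so the oldest member is unchanged. Hence $g(2j-1)=2j-1$ and $g(2j)\le2j$.

Let $n_u(t)$ say that $D_u(t)$ is nonempty. This holds exactly when the part contains a newborn event, or $n_{u'}(t-1)$ holds for some $u'$ with $g(u')=u$. All such $u'$ are at least $u$. We add these signals by decreasing $u$.

**Their ages.** For $u\ne v$, let $o_{uv}(t)$ say that some member of $D_u(t)$ is older than all members of $D_v(t)$. Let $H_u$ be the set of $u'$ with $g(u')=u$ and $n_{u'}(t-1)=1$.

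If exactly one of $H_u,H_v$ is nonempty, it corresponds to the older part. If both are empty, we compare the indices of the newborn events. Otherwise
$$o_{uv}(t)=\bigvee_{u'\in H_u}\ \bigwedge_{v'\in H_v}o_{u'v'}(t-1).$$
This recurrence is monotone, and $u'\ge u$, $v'\ge v$. We add these signals by decreasing $u+v$.

A circuit now sorts the nonempty parts by age, which gives the table of level $l+1$. Each of the $N$ levels adds circuits of size $(|A|\,m\,k)^{O(1)}$. At time $n$ every event is born, so the output is the disjunction of the outputs of $A$ over the entries of the last table.

**Tameness.** At time $t$, every new signal is determined by the state of the copy of $A$ and by the table of level $N$. This is because every class and every part is a union of classes of level $N$, which are listed by age.

Fix $P$, $t$ and the domain of $\nu$. Since $A$ is $\rho$-tame, for each state $\sigma$ the condition "$\nu[y\mapsto e]$ gives state $\sigma$ at time $t$" is defined by a formula $\gamma_\sigma(\nu,e)$ of rank $\rho$ with parameters in $B_t$. The table of level $N$ is determined by the truth values of the formulas
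$$\exists e\,\gamma_\sigma(\nu,e)\qquad\text{and}\qquad\exists e\,\big(\gamma_\sigma(\nu,e)\wedge\forall e'\,(\gamma_{\sigma'}(\nu,e')\Rightarrow e\sqsubset e')\big).$$
These have rank at most $\rho+2$. The copy of $A$ is $\rho$-tame, so the new cascade is $(\rho+2)$-tame. ∎
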